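\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\M}{\mathbf{M}}

\title{A Short Proof of the $1/6$ Criterion for Reconstruction\\ with Asymmetric Binary Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the broadcasting process on the $d$-ary tree for a binary channel with stationary distribution $(\pi_1,\pi_2)$. Liu and Ning showed that when $\pi_1\pi_2<1/6$ the Kesten--Stigum bound fails to be tight in every degree, and they found the large degree limit of the threshold. They also showed that when $\pi_1\pi_2>1/6$ the bound is tight in all large degrees. We give short proofs of these three theorems. The proofs rest on an exact formula for the second moment of the magnetization when two subtrees are merged. This formula removes the need for concentration estimates and gives a Gaussian approximation whose error is quadratic in the signal. The inequality needed for the limiting Gaussian recursion is proved by comparing two power series.
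\end{abstract}

\section{Introduction}

\subsection{Broadcasting Process and the Reconstruction Problem}

Let $\mathbb{T}$ be the infinite tree with root $\rho$ in which each vertex has $d\ge2$ children. Fix a distribution $\pi=(\pi_1,\pi_2)$ on $\{1,2\}$ with $\pi_1\ge\pi_2>0$. The root receives a spin $\sigma_\rho$ with law $\pi$. Each vertex then passes its spin to its children, independently, through the channel
\[
\M=(M_{ij}),\qquad M_{ij}=\theta\,\mathbf 1_{\{i=j\}}+(1-\theta)\pi_j,\qquad -\pi_2/\pi_1\le\theta\le1 .
\]
This is the general binary channel with stationary distribution $\pi$, and $\theta$ is its second eigenvalue. Its asymmetry in the notation of \citet{LN} is $\Delta=(1-\theta)(\pi_2-\pi_1)$. We always take $\theta$ in the displayed range. Write $\sigma(n)$ for the spins in generation $n$, and $\sigma^i(n)$ for their law given $\sigma_\rho=i$.

\begin{definition}
The reconstruction problem is \textbf{solvable} if
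$\limsup_{n\to\infty}d_{TV}(\sigma^1(n),\sigma^2(n))>0$.
Otherwise there is \textbf{non-reconstruction}.
\end{definition}

For fixed $\pi$ and $d$, let $\theta^+$ be the infimum of the positive $\theta$ for which the problem is solvable, and let $\theta^-$ be the supremum of the negative ones.

\subsection{Background and Applications}

Reconstruction is connected with the mixing of Glauber dynamics \citep{BKMP}, phylogenetic inference \citep{DMR} and community detection \citep{MSS}. The basic sufficient condition is the \emph{Kesten--Stigum bound}: the problem is solvable whenever $d\theta^2>1$ (\citealp{KS}; see also \citealp{MP}). This is the only result on reconstruction that we use without proof.

For the symmetric binary channel the bound is tight \citep{BRZ,EKPS}. \citet{Mossel} showed that strong asymmetry destroys tightness, while \citet{BCMR} showed that sufficiently weak asymmetry preserves it. For Potts channels, \citet{Sly} combined a second order expansion of the moment recursion with concentration estimates and a large degree Gaussian approximation. \citet{MSS} developed this method further, and the three-state case has recently been settled in all degrees by a partly computer-assisted argument \citep{OAI}.

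\citet{LN} adapted Sly's method to the asymmetric binary channel and located the change of behavior at $\pi_1\pi_2=1/6$. The same value appears in the large degree analysis of Poisson trees by \citet{CLM} and in the cavity expansions of \citet{RSZ}.

\subsection{Main Results and Proof Sketch}

The following three theorems are the main results of \citet{LN}. Our contribution is their proof. For a spin $\sigma$ with law $\pi$, let $\xi=\xi(\sigma)$, where
\[
\xi(1)=\sqrt{\pi_2/\pi_1},\qquad \xi(2)=-\sqrt{\pi_1/\pi_2}.
\]
With $Z$ an independent standard Gaussian variable, define
\[
g(s)=\E\Big[\big(\E[\,\xi\mid\sqrt s\,\xi+Z\,]\big)^2\Big],\qquad
C_\pi=\inf_{s>0}\frac{s}{g(s)} .
\]

\begin{theorem}\label{T1}
Suppose $\pi_1\pi_2<\frac16$. For every $d\ge2$ there is $\eta=\eta(\pi,d)>0$ such that the reconstruction problem is solvable whenever $d\theta^2\ge1-\eta$. In particular, the Kesten--Stigum bound is not tight.
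\end{theorem}

\begin{theorem}\label{T2}
Suppose $\pi_1\pi_2<\frac16$. Then $0<C_\pi<1$. Given $\delta>0$, there is $D=D(\pi,\delta)$ such that for $d>D$ the problem is solvable if $d\theta^2\ge C_\pi+\delta$, and there is non-reconstruction if $d\theta^2\le C_\pi-\delta$. Hence
\[
\lim_{d\to\infty}d(\theta^\pm)^2=C_\pi .
\]
\end{theorem}

\begin{theorem}\label{T3}
Suppose $\pi_1\pi_2>\frac16$. There is $D=D(\pi)$ such that for $d>D$ the problem is solvable if and only if $d\theta^2>1$. Thus $\theta^\pm=\pm d^{-1/2}$, and there is non-reconstruction at both thresholds.
\end{theorem}

The Gaussian function of \citet{LN} is $s\mapsto\pi_2g(s/\pi_2)$. Their limiting constant $\omega^*$ is therefore the infimum of those $\omega>0$ for which $g(\omega r)=r$ has a solution $r\in(0,1)$. The substitution $s=\omega r$ shows that $\omega^*=C_\pi$.

The original proof expands the posterior in all $d$ subtrees at once and controls the remainder by a concentration analysis. Its Gaussian approximation has an additive error, so a separate argument is needed when the signal is small. We proceed in three steps.

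First, we merge two subtrees at a time. The second moment of the magnetization then obeys the exact identity \eqref{exact}, and third absolute moments control every error term. Theorem \ref{T1} follows by adding noise at each level, so as to hold the second moment at a fixed small value.

Second, we replace the subtrees by Gaussian observations one after another. If $x_n$ denotes the second moment at depth $n$, this gives
\[
x_{n+1}=g(s_n)+O(d^{-1/2}s_n^2),\qquad s_n=d\theta^2x_n .
\]
The error vanishes quadratically, so this one estimate serves at all signal strengths.

Third, we write $s-g(s)$ as the integral of an explicit power series. Its coefficients are all nonnegative exactly when $\pi_1\pi_2\ge1/6$, and so $g(s)<s$ in that range. For $\pi_1\pi_2>1/6$ this inequality is stated without proof in Section 6.4 of the arXiv version of \citet{LN}. It also yields part (ii) of Conjecture 6 of \citet{CLM}, which was checked there numerically. We have not found an earlier proof.

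Several ingredients are borrowed. The magnetization, its rules for adding an edge and merging subtrees (Lemmas \ref{density} and \ref{noise}(i) and formula \eqref{merge}), and the idea of merging one subtree at a time come from \citet{BCMR}, who build on \citet{CCST}. The reduction to a Gaussian fixed point problem follows \citet{Sly} and \citet{LN}. The replacement argument is that of \citet{Lindeberg}. Comparing observations by adding noise is standard; see \citet{EKPS}. The integral representing $s$ in \eqref{two} is a multiple of the symmetrized relative entropy, which \citet{FK} used to prove non-reconstruction.

\section{Preliminaries}

\subsection{Notations}

The variable $\xi$ has mean $0$ and variance $1$. Since $\xi(1)\xi(2)=-1$, it satisfies
\begin{equation}\label{quad}
\xi^2=1+\kappa\xi,\qquad \kappa=\xi(1)+\xi(2).
\end{equation}
The three theorems are governed by the sign of
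\[
\beta=\kappa^2-2=\frac{1-6\pi_1\pi_2}{\pi_1\pi_2}.
\]
Except in Section \ref{S4}, the constants $C$ and the constants implied by $O(\cdot)$ depend only on $\pi$.

An \emph{observation} of $\sigma$ is a random variable $A$ defined jointly with $\sigma$. Its \emph{magnetization} is $a=\E[\xi\mid A]$, and we set
\[
x(A)=\E a^2,\qquad t(A)=\E|a|^3 .
\]
We have $\E a=0$, $|a|\le C$, $x(A)\le1$ and $t(A)\le Cx(A)$. A \emph{degradation} of $A$ is an observation computed from $A$ and independent randomness. By Jensen's inequality, degradation cannot increase $x$. Regarding $\sigma(n)$ as an observation of $\sigma_\rho$, we put $x_n=x(\sigma(n))$, so that $x_0=1$.

\subsection{Preparations}

\begin{lemma}\label{density}
The law of $A$ given $\sigma$ has density $1+\xi a$ with respect to the law of $A$.
\end{lemma}

\begin{proof}
We have $\mathbf 1_{\{\sigma=i\}}=\pi_i(1+\xi(i)\xi)$. Hence $\mathbf P(\sigma=i\mid A)=\pi_i(1+\xi(i)a)$, and Bayes' rule applies.
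\end{proof}

Thus the magnetization can be read off from the conditional density. We use two ways of adding noise.

\begin{lemma}\label{noise}
\textup{(i)} Send $\sigma$ through the channel $\M$ and make the observation $A$ of the output. Call the resulting observation of $\sigma$ $\M A$. Its magnetization has the law of $\theta a$.

\textup{(ii)} For each $\lambda\in[0,1]$, there is a degradation of $A$ whose magnetization has the law of $\lambda a$.
\end{lemma}

\begin{proof}
In (i), the output $\sigma'$ has law $\pi$ and satisfies $\E[\xi(\sigma')\mid\sigma]=\theta\xi$. The conditional density is therefore $1+\theta\xi a$. In (ii), keep $A$ with probability $\lambda$, and otherwise replace it by an independent sample from its law. The conditional density becomes $1+\lambda\xi a$. In both cases the unconditional law of the observation is unchanged.
\end{proof}

\subsection{An Equivalent Condition for Non-reconstruction}

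\begin{lemma}\label{equiv}
There is non-reconstruction if and only if $x_n\to0$.
\end{lemma}

\begin{proof}
Let $a_n$ be the magnetization of $\sigma(n)$. By Lemma \ref{density},
\[
d_{TV}(\sigma^1(n),\sigma^2(n))=\tfrac12\big(\xi(1)-\xi(2)\big)\,\E|a_n| ,
\]
and $x_n/C\le\E|a_n|\le\sqrt{x_n}$.
\end{proof}

\section{Moment Recursion}

\subsection{Distributional Recursion}

Write $A*B$ for the pair $(A,B)$, taken to be conditionally independent given $\sigma$. Write $A^{*j}$ for $j$ conditionally independent copies of $A$. By the Markov property of the tree, the observation $\sigma(n+1)$ is $(\M\sigma(n))^{*d}$.

Let $a$, $b$ and $m$ be the magnetizations of $A$, $B$ and $A*B$. Let $\E_0$ denote expectation when $A$ and $B$ are drawn independently from their unconditional laws. By Lemma \ref{density} and \eqref{quad}, the law of $A*B$ given $\sigma$ has density
\[
(1+\xi a)(1+\xi b)=(1+ab)+\xi\,(a+b+\kappa ab)
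\]
with respect to this product law. Averaging over $\sigma$ shows that the unconditional density is $1+ab$. Multiplying by $\xi$ before averaging shows that $(1+ab)m=a+b+\kappa ab$. In other words,
\begin{equation}\label{merge}
\E f(a,b)=\E_0\big[(1+ab)f(a,b)\big],\qquad m=a+b+ab(\kappa-m),
\end{equation}
for every bounded measurable $f$. In particular $\E f\le C\,\E_0f$ when $f\ge0$.

\subsection{Main Expansion}

\begin{lemma}\label{identity}
For any two observations,
\begin{equation}\label{exact}
x(A*B)=x(A)+x(B)-2x(A)x(B)+\E\big[a^2b^2(\kappa-m)^2\big].
\end{equation}
\end{lemma}

\begin{proof}
The tower property gives $\E[ma]=\E[\xi a]=x(A)$, and likewise $\E[mb]=x(B)$. Also $\E[ab]=\E_0[ab+a^2b^2]=x(A)x(B)$. Expanding the square, we find
\[
\E(m-a-b)^2=x(A*B)-x(A)-x(B)+2x(A)x(B).
\]
By \eqref{merge}, $m-a-b=ab(\kappa-m)$.
\end{proof}

Define $q(A)=\E\big[a^2\big((\kappa-a)^2-2\big)\big]$. Since $a$ is bounded,
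\begin{equation}\label{q}
q(A)=\beta\,x(A)+O(t(A))=O(x(A)).
\end{equation}

\begin{lemma}\label{main}
For any two observations,
\begin{align}
x(A*B)&=x(A)+x(B)+q(A)\,x(B)+O\big(x(A)\,t(B)\big),\label{fine}\\
x(A*B)&=x(A)+x(B)+O\big(x(A)\,x(B)\big),\label{crude}\\
t(A*B)&\le t(A)+t(B)+C\big(x(A)+x(B)\big)^{3/2}.\label{third}
\end{align}
\end{lemma}

\begin{proof}
The variables $a$, $b$ and $m$ are bounded, so \eqref{merge} gives $m=a+O(|b|)$. Moreover, the density $1+ab$ equals $1+O(|b|)$. Therefore
\[
\E\big[a^2b^2(\kappa-m)^2\big]=\E_0\big[a^2b^2(\kappa-a)^2\big]+O\big(\E_0[a^2|b|^3]\big).
\]
Both expectations on the right factorize, and \eqref{exact} becomes \eqref{fine}. Then \eqref{crude} follows from \eqref{q} and $t(B)\le Cx(B)$.

Next, \eqref{merge} gives $|m|\le|a|+|b|+C|ab|$. When the right side is cubed, every term other than $|a|^3$ and $|b|^3$ contains a factor $a^2|b|$ or $|a|b^2$. Hence
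\[
t(A*B)\le t(A)+t(B)+C\,\E_0\big[a^2|b|+|a|b^2\big].
\]
Since $\E|a|\le x(A)^{1/2}$ and $\E|b|\le x(B)^{1/2}$, this proves \eqref{third}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

In this section $\beta>0$, and constants may depend on $d$ as well as on $\pi$. By the Kesten--Stigum bound we may assume that $d\theta^2\le1$.

\begin{lemma}\label{step}
There are $L\ge\E|\xi|^3$ and $\varepsilon\in(0,\frac12)$, depending only on $\pi$ and $d$, with the following property. If $1-\varepsilon^3\le d\theta^2\le1$ and
\begin{equation}\label{good}
x(A)=\varepsilon^2,\qquad t(A)\le L\varepsilon^3,
\end{equation}
then $x\big((\M A)^{*d}\big)\ge\varepsilon^2$ and $t\big((\M A)^{*d}\big)\le L\varepsilon^3$.
\end{lemma}

\begin{proof}
Put $B=\M A$, so that $x(B)=\theta^2\varepsilon^2$ and $t(B)\le|\theta|^3L\varepsilon^3$. Applying first \eqref{crude} and then \eqref{third} repeatedly, we obtain, for $1\le j\le d$,
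\[
x(B^{*j})=j\theta^2\varepsilon^2+O(\varepsilon^4),\qquad
t(B^{*j})\le\big(j|\theta|^3L+C_1\big)\varepsilon^3 .
\]
The error terms in \eqref{crude} and \eqref{third} involve only second moments, so $C_1$ does not depend on $L$ or $\varepsilon$. Moreover $j|\theta|^3\le|\theta|\le2^{-1/2}<\frac34$. We fix $L=\max\{4C_1,\E|\xi|^3\}$, and then $t(B^{*j})\le L\varepsilon^3$ for all $j\le d$.

Now \eqref{q} gives $q(B^{*j})=\beta j\theta^2\varepsilon^2+O(\varepsilon^3)$. By \eqref{fine}, for $1\le j<d$,
\[
x\big(B^{*(j+1)}\big)=x(B^{*j})+\theta^2\varepsilon^2+\beta j\theta^4\varepsilon^4+O(\varepsilon^5).
\]
Summing over $j$ and using $\binom d2\theta^4\ge\frac14(d\theta^2)^2\ge\frac1{16}$, we get
\[
x(B^{*d})=d\theta^2\varepsilon^2+\beta\binom d2\theta^4\varepsilon^4+O(\varepsilon^5)
\ \ge\ \varepsilon^2+\frac{\beta}{16}\,\varepsilon^4-C\varepsilon^5 .
\]
This is at least $\varepsilon^2$ once $\varepsilon$ is small enough.
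\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\eta=\varepsilon^3$. We show by induction that each $\sigma(n)$ has a degradation $A_n$ satisfying \eqref{good}. For $n=0$, apply Lemma \ref{noise}(ii) to $\sigma_\rho$ with $\lambda=\varepsilon$.

Given $A_n$, carry out its construction independently in each of the $d$ subtrees below the root. The result is $A'=(\M A_n)^{*d}$, a degradation of $\sigma(n+1)$. By Lemma \ref{step}, $t(A')\le L\varepsilon^3$ and $\lambda=\varepsilon/\sqrt{x(A')}\le1$. Applying Lemma \ref{noise}(ii) to $A'$ with this $\lambda$ produces $A_{n+1}$.

Thus $x_n\ge x(A_n)=\varepsilon^2$ for all $n$, and Lemma \ref{equiv} completes the proof.
\end{proof}

\section{Large Degree Asymptotics}

\subsection{The Gaussian Observation}

Let $\zeta=1$ if $\sigma=1$ and $\zeta=-1$ if $\sigma=2$, and put $\mu=\E\zeta=\pi_1-\pi_2$. Since $1-\mu^2=4\pi_1\pi_2$, we have
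\[
\xi=\frac{\zeta-\mu}{\sqrt{1-\mu^2}},\qquad \beta=\frac{2(3\mu^2-1)}{1-\mu^2}.
\]
For $s\ge0$ define the observation
\[
G_s=u\zeta+\sqrt u\,Z,\qquad u=\frac{s}{1-\mu^2}.
\]
For $s>0$ we have $G_s=\sqrt u\,(\sqrt s\,\xi+Z)+u\mu$, so $x(G_s)=g(s)$.

The likelihood ratio of $\zeta=1$ against $\zeta=-1$ is $e^{2G_s}$. Hence the posterior given several conditionally independent observations of this type depends only on their sum. That sum is again of the same type, with the parameters $s$ added. It follows that $g$ is nondecreasing and that
\begin{equation}\label{divisible}
x\big((G_{s/d})^{*d}\big)=g(s).
\end{equation}

\begin{lemma}\label{gauss}
For $0\le s\le1$,
\begin{equation}\label{expansion}
t(G_s)=O(s^{3/2}),\qquad g(s)=s+\frac\beta2s^2+O(s^3).
\end{equation}
If $\beta\le0$, then $g(s)<s$ for all $s>0$. If $\beta<0$, there is $c=c(\pi)>0$ such that $g(s)\le s-cs^2$ on $[0,1]$.
\end{lemma}

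\begin{proof}
Let $s>0$. Let $\nu$ be the equal mixture of $N(u,u)$ and $N(-u,u)$, which is a symmetric law in a variable $h$, and write $\tau=\tanh h$. With respect to $\nu$, the law of $G_s$ given $\zeta$ has density $1+\zeta\tau$, and its unconditional law has density $1+\mu\tau$. The ratio of these densities is $1+(\zeta-\mu)\tau/(1+\mu\tau)$. By Lemma \ref{density}, the magnetization at $G_s=h$ is
\[
\sqrt{1-\mu^2}\,\frac{\tau}{1+\mu\tau}.
\]
This is $O(|h|)$, which proves the bound on $t(G_s)$.

We have $g(s)=(1-\mu^2)\int\tau^2(1+\mu\tau)^{-1}d\nu$ and $u=\E[G_s\mid\zeta=1]=\int h(1+\tau)\,d\nu$. Keeping only the even parts of the integrands gives
\begin{equation}\label{two}
g(s)=(1-\mu^2)\int\frac{\tau^2}{1-\mu^2\tau^2}\,d\nu,\qquad
s=(1-\mu^2)\int h\tau\,d\nu .
\end{equation}
Since $h=\sum_{k\ge0}\tau^{2k+1}/(2k+1)$, subtraction yields
\begin{equation}\label{series}
s-g(s)=(1-\mu^2)\int\psi\,d\nu,\qquad
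\psi(h)=\sum_{k\ge1}\Big(\frac1{2k+1}-\mu^{2k}\Big)\tau^{2k+2}.
\end{equation}

We have $\psi(h)=(\frac13-\mu^2)h^4+O(h^6)$ on the whole line. For $|h|\le1$ this comes from the series, and for $|h|>1$ it holds because $|\psi(h)|\le|h|+C$. For $s\le1$ we also have $\int h^4d\nu=3u^2+O(u^3)$ and $\int h^6d\nu=O(u^3)$. Substituting into \eqref{series} gives the expansion of $g$.

If $\beta\le0$, then $\mu^{2k}\le3^{-k}\le1/(2k+1)$, and the last inequality is strict for $k\ge2$. So $\psi(h)>0$ for $h\ne0$, and $g(s)<s$. If $\beta<0$, the function $(s-g(s))/s^2$ is positive and continuous on $(0,1]$ and tends to $-\beta/2>0$ as $s\to0$. Its infimum is therefore positive.
\end{proof}

\subsection{Gaussian Approximation}

\begin{lemma}\label{approx}
Suppose $d\theta^2\le1$, and put $s_n=d\theta^2x_n\in[0,1]$. There is $C_0=C_0(\pi)$ such that for all $n\ge0$,
\[
|x_{n+1}-g(s_n)|\le C_0\,d^{-1/2}s_n^2 .
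\]
\end{lemma}

\begin{proof}
Write $s=s_n$, $B=\M\sigma(n)$ and $G=G_{s/d}$. By Lemma \ref{noise}(i), $x(B)=s/d$, and the magnetization of $B$ is bounded by $C|\theta|\le Cd^{-1/2}$. Together with \eqref{expansion}, this gives
\[
x(B)-x(G)=O(s^2d^{-2}),\qquad t(B)+t(G)=O(s\,d^{-3/2}).
\]
For $0\le j\le d-1$, let $R_j$ consist of $j$ copies of $B$ and $d-1-j$ copies of $G$, all conditionally independent. By \eqref{crude} and $x\le1$, each copy adds at most $Cs/d$ to the second moment. Hence $x(R_j)=O(s)$, and $q(R_j)=O(1)$ by \eqref{q}. Applying \eqref{fine} twice, we obtain
\begin{align*}
x(R_j*B)-x(R_j*G)
&=\big(1+q(R_j)\big)\big(x(B)-x(G)\big)+O\big(x(R_j)\,(t(B)+t(G))\big)\\
&=O(s^2d^{-3/2}).
\end{align*}
The sum of the left side over $j$ telescopes to $x(B^{*d})-x(G^{*d})$. By \eqref{divisible}, this equals $x_{n+1}-g(s)$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

By \eqref{expansion} and $g\le1$, we have $g(s)\le Cs$ for all $s>0$, so $C_\pi>0$. Since $\beta>0$, \eqref{expansion} also gives $g(s)>s$ for small $s$, so $C_\pi<1$.

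Suppose $d\theta^2\le C_\pi-\delta$. Lemma \ref{approx} and the inequality $g(s)\le s/C_\pi$ give
\[
x_{n+1}\le\big(1-\delta/C_\pi+C_0d^{-1/2}\big)\,x_n .
\]
For large $d$ the factor is less than $1$. Hence $x_n\to0$ and there is non-reconstruction.

Suppose now that $d\theta^2\ge C_\pi+\delta$. By the Kesten--Stigum bound we may assume that $d\theta^2\le1$. By the definition of $C_\pi$, there is $s_*=s_*(\pi,\delta)>0$ with
\[
\gamma=(C_\pi+\delta)\,g(s_*)-s_*>0 .
\]
Take $d$ so large that $C_0d^{-1/2}\le\gamma$. Since $g\le1$, we have $s_0=d\theta^2>s_*$. If $s_n\ge s_*$, then Lemma \ref{approx} and the monotonicity of $g$ give
\[
s_{n+1}=d\theta^2x_{n+1}\ge(C_\pi+\delta)\,g(s_*)-C_0d^{-1/2}\ge s_* .
\]
Thus $x_n\ge s_n\ge s_*$ for all $n$, and the problem is solvable.

For large $d$, the allowed range of $\theta$ contains $\pm\sqrt{(C_\pi+\delta)/d}$. The limit therefore holds for both $\theta^+$ and $\theta^-$. \qed

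\subsection{Proof of Theorem \ref{T3}}

Here $\beta<0$. Let $c$ be the constant of Lemma \ref{gauss}, and take $d$ so large that $C_0d^{-1/2}\le c/2$ and $d^{-1/2}<\pi_2/\pi_1$. If $d\theta^2\le1$, then Lemmas \ref{gauss} and \ref{approx} give
\[
0\le s_{n+1}\le x_{n+1}\le s_n-\frac c2\,s_n^2 .
\]
Hence $s_n$ decreases to $0$, and $x_{n+1}\le s_n$ tends to $0$ as well. So there is non-reconstruction whenever $d\theta^2\le1$, including the case of equality. For $d\theta^2>1$ the problem is solvable by the Kesten--Stigum bound. Both $\pm d^{-1/2}$ are interior to the allowed range of $\theta$, so $\theta^\pm=\pm d^{-1/2}$. \qed

\end{document}
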